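\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\def\C{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\cE{\mathcal{E}}
\def\cN{\mathcal{N}}
\def\cU{\mathcal{U}}
\def\gr{\mathop{\rm gr}\nolimits}
\def\im{\mathop{\rm im}\nolimits}
\def\spn{\mathop{\rm span}\nolimits}
\begin{document}

\begin{center}
{\LARGE\bf Chords of characteristic varieties and integrability of hierarchies by hydrodynamic reductions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}

Odesskii proved that the universal Whitham hierarchy is integrable by hydrodynamic reductions in every genus. We show that this is a case of a general fact, which involves neither Riemann surfaces nor a Lax representation. Consider an analytic quasi-linear system whose characteristic variety has dimension $d\geq1$. Assume that the $d$-dimensional components have codimension at least two in their linear spans, and that the symbol has no Jordan blocks along their generic chords. We prove that the system is integrable by hydrodynamic reductions if and only if its formal solutions depend on functions of $d+1$ variables. In particular, every compatible system of this kind is integrable. The bound two on the codimension is optimal.

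\tableofcontents

\section{Introduction}

The method of hydrodynamic reductions \cite{GT,FK1} applies to quasi-linear systems
\begin{equation}\label{sys}
\sum_{i=1}^N A^i(v)\frac{\partial v}{\partial t_i}=0,\qquad v=(v_1,\dots,v_m),
\end{equation}
with any number of equations. One looks for solutions $v(r_1,\dots,r_M)$ whose phases $r_i(t)$ obey commuting diagonal flows. The system is called integrable if, for every $M$, such reductions form a large family governed by a compatible system of PDEs, the Gibbons--Tsarev system. This is usually a severe restriction. For instance, the integrable two-component systems in three variables depend on only 15 constants \cite{FK2}.

Odesskii \cite{O1,O2} proved that Krichever's universal Whitham hierarchy \cite{Kr} passes this test in all genera. He derived the compatibility of its Gibbons--Tsarev system from variational formulas on the moduli space of curves. Other hierarchies, in genus zero and one, were treated earlier by explicit computation, see \cite{OS}. Geometric formulations of the test for general systems were given by Smith \cite{Sm} and Calderbank \cite{Cal}. Ferapontov and Kruglikov \cite{FKr} studied the characteristic varieties of dispersionless hierarchies, which in their basic examples are rational normal curves. In these works the existence of reductions is a property to be verified, or to be translated into another condition. Here we show that for a hierarchy it is automatic.

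Let $\Xi\subset\PP^{N-1}$ be the characteristic variety of (\ref{sys}), and let $d=\dim\Xi\geq1$. We call a $d$-dimensional component of $\Xi$ admissible if it has codimension at least two in its linear span and the symbol has no Jordan blocks along its generic chords (Definition 2.1). The second condition follows from the first if the multiplicity of the component is at most two, or if its characteristics are semisimple. So a curve of multiplicity one or two is admissible exactly when it does not lie in a plane. We say that the solutions depend on functions of $d+1$ variables if the dimension of the space of their $n$-jets is not $O(n^d)$.

\textit{Our first main result is that a system whose $d$-dimensional components are admissible is integrable by hydrodynamic reductions if and only if its solutions depend on functions of $d+1$ variables (Theorem 6.1).}

We do not assume that the system is in involution, that $\Xi$ is irreducible, or that there is a pseudopotential. In this generality the reductions are attached to at least one component of $\Xi$. If the system is compatible, then they exist on every admissible component and with arbitrary amplitudes.

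\textit{Our second main result concerns the case $d=1$. Here a single $M$-component reduction through a very general point, for each $M$, forces the existence of the whole functional family (Theorem 6.1). For Whitham type hierarchies it forces all the axioms of Odesskii's enhanced GT structures (Proposition 6.1).}

Since Hurwitz spaces provide such reductions, the integrability of the universal Whitham hierarchy follows, for all genera and all orders of poles at once.

The reason behind these results is the absence of resonances, in the spirit of Zakharov and Schulman \cite{ZS}. Two waves with covectors $\xi_1,\xi_2$ can create a third wave only if the chord $\xi_1\xi_2$ meets $\Xi$ again. In codimension at least two a generic chord does not. The interaction coefficient is then a Laurent polynomial in the ratio of the frequencies. It has three terms, and they are the coefficients of the Gibbons--Tsarev system. For three waves the resonances have codimension two, and Hartogs' theorem gives compatibility.

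The theorem fails in codimension one (Remark 6.1). We do not know whether the condition on Jordan blocks can be removed when the multiplicity is three or more.

The paper is organized as follows. Section 2 contains the definitions and the facts about chords. In Section 3 we pass from the growth of the space of jets to a component of the space of solutions. In Section 4 we construct interacting waves on this component. In Section 5 we extract the Gibbons--Tsarev system from these waves and prove its compatibility. Section 6 contains the main theorem and its form for Whitham type hierarchies. Section 7 treats the universal Whitham hierarchy.

\section{Quasi-linear systems and their characteristics}

Let the matrices $A^i(v)$ be holomorphic in a ball $U\subset\C^m$. Put $A(\xi)=A(v,\xi)=\sum\xi_iA^i(v)$, and let $A_g(\xi)$ be the derivative of $A(v,\xi)$ in $v$ along $g\in\C^m$. The characteristic variety $\Xi_v$ consists of the covectors $\xi$ with $\ker A(v,\xi)\ne0$. Elements of this kernel are called amplitudes. A projective variety and its cone are denoted by the same letter. From now on $\xi_1,\xi_2,\dots$ denote covectors.

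We work near a generic point. After shrinking $U$, the dimension $d\geq1$ of the projective variety $\Xi_v$ is constant, and the ideal of each $d$-dimensional irreducible component $X_v$ is generated by polynomials $q(v,\xi)$ with holomorphic coefficients. The word \emph{component} will always mean one of these. We write $T_\xi\subset\C^N$ for the tangent space to the cone $X_v$ at a smooth point. It has dimension $d+1$.

Consider the ring generated over $\mathbb Q$ by the coordinates $v_l$, the entries of the $A^i$, the coefficients of the polynomials $q$, and all their derivatives. Its field of fractions $F$ is countable. A point $v\in U$ is \emph{very general} if no nonzero element of the ring vanishes at $v$. Such points are dense, and each of them defines an embedding $F\subset\C$.

{\bf Definition 2.1.} A component $X$ is admissible if, for very general $v$:

(H1) $X_v$ is not contained in a projective subspace of dimension $d+1$;

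(H2) for generic $\xi,\xi'\in X_v$ and every nonzero $g\in\ker A(\xi)$ we have $A(\xi')g\notin\im A(\xi)$.

{\bf Remark 2.1.} The symbol module is the quotient of $\C[\xi]^m$ by the rows of $A(\xi)$. Its length at the generic point of $X_v$ is the multiplicity of $X$. Suppose that $0\neq g\in\ker A(\xi)$ and $A(\eta)g+A(\xi)b=0$. Then $A(\xi+\epsilon\eta)(g+\epsilon b)=0$ modulo $\epsilon^2$, so $\eta$ is tangent at $\xi$ to the scheme defined by the annihilator of the symbol module. If this scheme is generically reduced along $X$ (semisimple characteristics), its tangent space is $T_\xi$. If the multiplicity is at most two, its tangent space has dimension at most $d+2$. In both cases (H1) implies (H2).

The next statement is a form of the classical trisecant lemma.

{\bf Proposition 2.1.} Let $X$ satisfy (H1), and let $\xi_1,\xi_2,\xi_3\in X_v$ be generic. Then

(i) the line $\xi_1\xi_2$ meets $\Xi_v$ only at $\xi_1$ and $\xi_2$;

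(ii) the three points span a plane which meets $\Xi_v$ in a finite set;

(iii) $\xi_1$ and $\xi_2$ are linearly independent modulo $T_{\xi_3}$.

{\bf Proof.} By (H1) the cone $X_v$ lies neither in $T_{\xi_3}$ nor in $T_{\xi_3}+\C\xi_1$. This proves (iii).

Replace the ambient space by the span of $X_v$, and $\Xi_v$ by its intersection with this span. Let $\Lambda$ be a generic subspace of codimension $d$ or $d-1$. It has dimension at least 2 or 3 respectively, and it is spanned by $X_v\cap\Lambda$. In the second case $X_v\cap\Lambda$ is an irreducible curve \cite[Lecture 18]{Har}. The variety of pairs consisting of three independent points of $X_v$ and a subspace through them is irreducible, and it dominates both factors. Hence a generic triple of points of $X_v$ lies in a generic $\Lambda$. For codimension $d$ the set $\Xi_v\cap\Lambda$ is finite, which gives (ii).

For codimension $d-1$ let $\xi(p)$ be a local parametrization of the curve $X_v\cap\Lambda$. Suppose that a generic chord contains a third characteristic point $\xi(p_1)+c(p_1,p_2)\xi(p_2)$, $c\neq0$. This point stays on $\Xi_v\cap\Lambda$, which has dimension one. Its two partial derivatives are therefore dependent modulo the point itself, and
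$$\xi(p_1)\wedge\xi'(p_1)\wedge\xi(p_2)\wedge\xi'(p_2)=0$$
identically. The coefficient of $(p_2-p_1)^4$ is $\frac1{12}\xi\wedge\xi'\wedge\xi''\wedge\xi'''$. So the curve is planar, a contradiction. $\Box$

{\bf Definition 2.2.} An $M$-component hydrodynamic reduction consists of holomorphic germs $v(r),\xi_1(r),\dots,\xi_M(r)$ at $0\in\C^M$ such that the $\xi_i(0)$ are pairwise non-proportional, $\partial_iv(0)\ne0$, and
\begin{equation}\label{red}
A(v,\xi_i)\,\partial_iv=0,\qquad \partial_i\xi_j\in\spn(\xi_i,\xi_j)\quad(i\neq j).
\end{equation}
Here $\partial_i=\partial/\partial r_i$.

After a linear change of times we can normalize $\xi_i=(1,\xi_{i2},\dots,\xi_{iN})$. The second condition in (\ref{red}) is then Tsarev's condition \cite{Ts} for the flows
\begin{equation}\label{flows}
\frac{\partial r_i}{\partial t_k}=\xi_{ik}(r)\frac{\partial r_i}{\partial t_1}
\end{equation}
to commute. The first condition says that $v(r(t))$ solves (\ref{sys}).

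For very general $v$, let $\delta_n$ be the dimension of the Zariski closure of the set of $n$-jets at $t=0$ of formal power series solutions of (\ref{sys}) with value $v$. We shall see in Section 3 that it does not depend on $v$.

{\bf Proposition 2.2.} If a reduction has a very general value $v(0)$, then
$$\delta_n\geq\sum_{k=1}^n\dim\spn\big(\xi_1(0)^k,\dots,\xi_M(0)^k\big),$$
where the powers are taken in the symmetric algebra of $\C^N$.

{\bf Proof.} Solve (\ref{flows}) with arbitrary data $r_i=\varphi_i(t_1)$, $\varphi_i(0)=0$, on the $t_1$-axis. The $n$-jet of $v(r(t))$ is a polynomial function of the $n$-jets of the $\varphi_i$. Its differential at $\varphi=0$ is $\varphi\mapsto\sum_i\partial_iv(0)\,\varphi_i(\xi_i(0)\cdot t)$. The rank of this map is at least the stated sum. $\Box$

\section{The space of formal solutions}

Let $R$ be the polynomial ring over $F$ in the components of the derivatives $v^{(\alpha)}=\partial_t^\alpha v$, $|\alpha|\ge1$. Let $R_n$ be the subring with $|\alpha|\le n$. The total derivatives $\partial/\partial t_i$ act on $R$, and on $F$ they act by the chain rule. Let $I\subset R$ be the differential ideal generated by (\ref{sys}). By a \emph{prime} we mean a differential prime ideal $P\supset I$. We write $K$ for the field of fractions of $R/P$, $K_n$ for the subfield generated by $R_n$, and $\delta_n(P)$ for the transcendence degree of $K_n$ over $F$.

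Formal solutions with a very general value $v$ are the homomorphisms $R/I\to\C$ which extend $F\subset\C$. Their $n$-jets lie on the variety of $I\cap R_n$. Each minimal prime ideal over $I\cap R_n$ comes from a minimal prime ideal $P$ over $I$, and such a $P$ is differential. Since $K$ is countable, every embedding $K_n\to\C$ over $F$ extends to $K$. These embeddings are Zariski dense in the variety of $P\cap R_n$. Therefore
$$\delta_n=\max_P\delta_n(P).$$

Fix a prime $P$. For $f\in P$ let
$$\ell_f=\sum_{|\alpha|\geq0}\frac{\partial f}{\partial v^{(\alpha)}}\,\partial_t^\alpha\in K[\partial_t]^m$$
be the linearization of $f$. The $K$-span $\cN$ of all $\ell_f$ is a left $K[\partial_t]$-module. Let $\cN_n$ consist of its elements of order at most $n$, and let $\gr\cN\subset K[\xi]^m$ be the module of symbols. It contains the rows of $A(\xi)$.

{\bf Proposition 3.1.} The map $f\mapsto\ell_f$ induces an isomorphism $K\otimes_RP\to\cN$. The space $\cN_n$ is spanned by the $\ell_f$ with $f\in P\cap R_n$, and
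\begin{equation}\label{hilb}
\delta_n(P)=\sum_{k=1}^n\dim_K\big(K[\xi]^m/\gr\cN\big)_k.
\end{equation}

{\bf Proof.} In characteristic zero the conormal sequence
$$0\to K_n\otimes_{R_n}(P\cap R_n)\to K_n\otimes\Omega_{R_n/F}\to\Omega_{K_n/F}\to0$$
is exact, and $K\otimes\Omega_{K_n/F}\to\Omega_{K/F}$ is injective \cite[Chapter 16]{Eis}. The first arrow sends $f$ to $\ell_f$ with its term of order zero deleted. Passing to the limit in $n$, we see that $f\mapsto\ell_f$ is injective on $K\otimes P$, even after this deletion. If $\ell\in\cN_n$, then its truncation vanishes in $\Omega_{K/F}$, hence in $K\otimes\Omega_{K_n/F}$. So $\ell$ comes from $P\cap R_n$. Counting dimensions in the sequence gives (\ref{hilb}). $\Box$

We say that a component $X$ \emph{survives} in $P$ if it is contained in the support of $K[\xi]^m/\gr\cN$. This support always lies in $\Xi$. We call (\ref{sys}) \emph{compatible} if it is formally integrable at very general $v$. This means that, for every $n\geq1$, each $n$-jet satisfying (\ref{sys}) and its derivatives of order less than $n$ extends to such an $(n+1)$-jet.

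{\bf Proposition 3.2.} If $\delta_n$ is not $O(n^d)$, then some component survives in some prime. If (\ref{sys}) is compatible, then there is a prime for which $\gr\cN$ is generated by the rows of $A(\xi)$.

{\bf Proof.} Given $P$, choose $n_0$ and finitely many elements of $P\cap R_{n_0}$ whose symbols generate $\gr\cN$. Consider the cokernel of these symbols as a graded module over $(R_{n_0}/P\cap R_{n_0})[\xi]$. By generic freeness \cite[Theorem 14.4]{Eis}, all its graded pieces become free after inverting one element $c\in R_{n_0}\setminus P$. Let $Q$ be a prime with
\begin{equation}\label{patch}
Q\supset P\cap R_{n_0},\qquad c\notin Q.
\end{equation}
The module in (\ref{hilb}) for $Q$ is a quotient of a specialization of this cokernel. Hence $\delta_n(Q)\leq\delta_n(P)$ for all $n$.

Condition (\ref{patch}) defines a neighbourhood of $P$ in the constructible topology of ${\rm Spec}\,R$. This topology is compact, and the differential prime ideals containing $I$ form a closed subset. So there are finitely many primes $P_1,\dots,P_b$ such that $\delta_n=\max_j\delta_n(P_j)$ for all $n$.

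If $\delta_n$ is not $O(n^d)$, the same is true for some $\delta_n(P_j)$. By (\ref{hilb}) the corresponding support has projective dimension $d$, so it contains a component.

If the system is compatible, then the $n$-jets of solutions form a tower of affine bundles, and $\delta_n$ is the sum of the dimensions of the pieces of degrees $1,\dots,n$ of the symbol module. Some $P_j$ attains this value for infinitely many $n$. Formula (\ref{hilb}) then gives the second assertion. $\Box$

\section{Oscillating solutions}

Fix a prime $P$. A \emph{generic point} $x$ of $P$ is an embedding $K\to\C$ which extends evaluation at a very general $v$. It defines a formal solution $v^0(t)$, and Taylor expansion gives a differential homomorphism $K\to\C[[t]]$. Put
$$\Gamma_x(\xi)=\{g\in\C^m:\ \sigma(x,\xi)g=0\ \hbox{ for all }\sigma\in\gr\cN\}\subset\ker A(v,\xi).$$

Introduce fast variables $s$ by $t=\hbar s$, so that $\partial_t=\hbar^{-1}\partial_s$. Let $\cE_\xi=\C[s]e^{\xi\cdot s}$. This is an injective $\C[\partial_s]$-module, namely the injective hull of the residue field at $\xi$ (Macaulay duality). The space $\cE_\xi((\hbar))$ is a $K[\partial_t]$-module, where $K$ acts by Taylor series in $\hbar s$.

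{\bf Proposition 4.1.} For every $K[\partial_t]$-linear map $\Phi:\cN\to\cE_\xi((\hbar))$ there is $y\in\cE_\xi((\hbar))^m$ with $\Phi(\ell)=\ell(y)$ for all $\ell\in\cN$. If
\begin{equation}\label{ord}
\Phi(\cN_n)\subset\hbar^{j-n}\cE_\xi[[\hbar]]\quad\hbox{for all }n,
\end{equation}
then one can take $y=O(\hbar^j)$.

{\bf Proof.} Since $\gr\cN$ is finitely generated, (\ref{ord}) holds for some $j$. For $\ell\in\cN_n$ the coefficient of $\hbar^{j-n}$ in $\Phi(\ell)$ depends only on the symbol of $\ell$. We obtain a $\C[\partial_s]$-linear map to $\cE_\xi$ from the submodule $\C\otimes_K\gr\cN$ of $\C[\partial_s]^m$. By injectivity it is given by a vector $y_j\in\cE_\xi^m$. The map $\ell\mapsto\Phi(\ell)-\ell(\hbar^jy_j)$ satisfies (\ref{ord}) with $j+1$ in place of $j$. Iterating, we get $y=\sum_{i\geq j}\hbar^iy_i$. $\Box$

Let $\epsilon_1,\dots,\epsilon_M$ be commuting constants with $\epsilon_i^2=0$. For $S\subset\{1,\dots,M\}$ write $\epsilon_S=\prod_{i\in S}\epsilon_i$ and $\xi_S=\sum_{i\in S}\xi_i$.

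{\bf Proposition 4.2.} Let $g_i\in\Gamma_x(\xi_i)$ for $i=1,\dots,M$.

(i) There are $y_i=g_ie^{\xi_i\cdot s}+O(\hbar)$ in $\cE_{\xi_i}[[\hbar]]^m$ which are annihilated by $\cN$.

(ii) For any such $y_i$ there is a solution of all equations $f\in P$ of the form
$$V=v^0(\hbar s)+\sum_{S\neq\emptyset}\epsilon_SV_S,\qquad V_S\in\cE_{\xi_S}((\hbar))^m,\quad V_{\{i\}}=y_i.$$

(iii) Suppose that $A(v,\xi_S)$ is injective whenever $|S|\geq2$. Then $V_S=c_Se^{\xi_S\cdot s}+O(\hbar)$ with constant vectors $c_S$, and
\begin{equation}\label{waves}
v+\sum_{S\neq\emptyset}\epsilon_Sc_Se^{\xi_S\cdot t},\qquad c_{\{i\}}=g_i,
\end{equation}
is an exact solution of (\ref{sys}).

{\bf Proof.} (i) The map $\ell\mapsto\ell(g_ie^{\xi_i\cdot s})$ satisfies (\ref{ord}) with $j=1$. Subtract from $g_ie^{\xi_i\cdot s}$ the vector given by Proposition 4.1.

(ii) Suppose that the terms indexed by the proper subsets of $S$ have been found, and let $\tilde V$ be their sum, including $v^0$. Elements of $R$ are evaluated at $\tilde V$ by Taylor expansion around $v^0$. For $f\in P$ we have $f(\tilde V)=\epsilon_S\Phi(f)$ with $\Phi(f)\in\cE_{\xi_S}((\hbar))$. The map $\Phi$ commutes with $\partial_t$, and $\Phi(af)=a(v^0)\Phi(f)$ for $a\in R$. By Proposition 3.1 it defines a $K[\partial_t]$-linear map on $\cN$. Take $y$ from Proposition 4.1 and put $V_S=-y$.

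(iii) The operator $A(v,\partial_s)$ does not lower the degree of the polynomial factor of a nonzero element of $\cE_{\xi_S}^m$, because $A(v,\xi_S)$ is injective. Multiply (\ref{sys}) by $\hbar$ and take the coefficient of $\epsilon_S$. By induction on $|S|$ we get
$$\big(A(v,\partial_s)+O(\hbar)\big)V_S={\rm const}\cdot e^{\xi_S\cdot s}+O(\hbar).$$
Hence $V_S$ contains no negative powers of $\hbar$, and its term of order zero has a constant polynomial factor. Now set $\hbar=0$ and rename $s$ as $t$. $\Box$

{\bf Remark 4.1.} For $k\in\C^*$ the substitution $(s,\hbar)\mapsto(ks,\hbar/k)$ preserves $t$ and $\partial_t$. So if $y(s,\hbar)$ is as in (i) for $(\xi,g)$, then $y(ks,\hbar/k)$ is as in (i) for $(k\xi,g)$.

\section{Gibbons--Tsarev systems}

{\bf Definition 5.1.} A Gibbons--Tsarev system on a component $X$ consists of the following data. There is a manifold $\cU$ with a submersion $u\mapsto v$ to $U$. There is a vector subbundle $Z\subset\ker A$, of rank $\mu\geq1$, over the generic part of $\{(u,\xi):\xi\in X_v\}$. Finally, there is a system
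\begin{equation}\label{GT}
\partial_iu=G_i,\qquad\partial_i\xi_j=\beta_{ij}\xi_i,\qquad\partial_ig_j=w_{ij}\qquad(i\ne j)
\end{equation}
for points $(u,\xi_i,g_i)\in Z$, $i=1,\dots,M$. Here $G_i$ is a meromorphic function of the $i$-th point, and its projection to $U$ is $g_i$. The coefficients $\beta_{ij},w_{ij}$ are meromorphic functions of the $i$-th and $j$-th points. These functions do not depend on $M$. We require that $(G_i,\beta_{ij}\xi_i,w_{ij})$ be tangent to $Z$ at the $j$-th point, and that the mixed derivatives computed from (\ref{GT}) agree identically.

{\bf Remark 5.1.} Darboux's theorem \cite[Livre III, Chapitre I]{Dar} says that a compatible system of this shape has a unique local solution once $u(0)$ is given and, for each $j$, the fibre coordinates of the $j$-th point are given along the $r_j$-axis. Solutions with generic initial values satisfy (\ref{red}). They depend on $(d+1+\mu)M$ functions of one variable. Of these, $2M$ only reparametrize the $r_i$ and rescale the $\xi_i$. The reductions are semi-Hamiltonian, since their speeds are ratios of solutions of $\partial_iH_j=\beta_{ij}H_i$ \cite{Ts}. For $d=\mu=1$ and $\cU=U$, the system constructed below is a Gibbons--Tsarev system in the sense of \cite{OS,O1}, written in homogeneous form.

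In the rest of this section $X$ is an admissible component which survives in a prime $P$, and $x$ is a generic point of $P$. Thus $\Gamma_x(\xi)\neq0$ for $\xi\in X_v$. We take generic $\xi_i\in X_v$ and arbitrary $g_i\in\Gamma_x(\xi_i)$.

By Propositions 2.1(i) and 4.2, for each $k\in\C^*$ there is a solution (\ref{waves}) with covectors $\xi_1,k\xi_2$. Its coefficient $w(k)=c_{\{1,2\}}$ is the unique solution of
\begin{equation}\label{two}
A(\xi_1+k\xi_2)\,w(k)+kA_{g_1}(\xi_2)g_2+A_{g_2}(\xi_1)g_1=0.
\end{equation}

{\bf Proposition 5.1.} There is a unique number $\beta_{12}$ such that $(g_1,\beta_{12}\xi_1)$ is tangent to $\mathcal X=\{(v,\xi):\xi\in X_v\}$ at $(v,\xi_2)$. Moreover,
\begin{equation}\label{laurent}
w(k)=k\,\beta_{12}g_2+w_{12}+k^{-1}\beta_{21}g_1,\qquad w_{12}=w_{21}.
\end{equation}

{\bf Proof.} We use Gabber's theorem \cite{Gab}. It applies to a finitely generated module over a filtered $\mathbb Q$-algebra whose associated graded ring is commutative and Noetherian. It says that the ideal of each irreducible component of the characteristic variety is closed under the Poisson bracket. Apply it to $K[\partial_t]^m/\cN$ and $X$. For $q,\tilde q\in F[\xi]$ in the ideal of $X$, the polynomial
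$$\sum_l\big(\tilde q_{v_l}\,q_\xi-q_{v_l}\,\tilde q_\xi\big)\cdot\partial_tv_l$$
vanishes on $X$ over $K$. Here $q_\xi$ is the gradient in $\xi$. Expand this polynomial in an $F$-basis of the coordinate ring of $X$. The coefficients belong to $P$ and are linear in the first derivatives. Their symbols annihilate $g_1$ at $\xi_1$. Hence, at $(v,\xi_2)$,
$$(g_1\cdot\tilde q_v)(\xi_1\cdot q_\xi)=(g_1\cdot q_v)(\xi_1\cdot\tilde q_\xi).$$
Since $\xi_1\notin T_{\xi_2}$, we can choose $q$ with $\xi_1\cdot q_\xi\ne0$. The first assertion follows, with $\beta_{12}=-(g_1\cdot q_v)/(\xi_1\cdot q_\xi)$.

Near $(v,\xi_2)$ the kernel of $A$ is a vector bundle on $\mathcal X$. Differentiating $A(\xi)g=0$ along $(g_1,\beta_{12}\xi_1)$, we find a vector $w'$ with
$$A_{g_1}(\xi_2)g_2+\beta_{12}A(\xi_1)g_2+A(\xi_2)w'=0.$$
Put $\tilde w=w(k)-k\beta_{12}g_2-w'$. This is a rational function of $k$, and by (\ref{two}) the vector $A(\xi_1+k\xi_2)\tilde w$ does not depend on $k$. Suppose that $\tilde w=k^ja+k^{j-1}b+\dots$ at infinity, with $j\geq1$ and $a\ne0$. Then $A(\xi_2)a=0$ and $A(\xi_1)a+A(\xi_2)b=0$, contrary to (H2). So $w(k)=k\beta_{12}g_2+O(1)$ at infinity.

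Equation (\ref{two}) is invariant under the exchange of the indices combined with $k\mapsto1/k$. Hence $w(k)=k^{-1}\beta_{21}g_1+O(1)$ at zero. There are no other poles, by Proposition 2.1(i). This proves (\ref{laurent}). $\Box$

The space $\Gamma_x(\xi)$ may depend on the derivatives of $v^0$. We next show that finitely many additional fields account for this dependence.

Fix $n$ such that $\gr\cN$ is generated in degrees at most $n$. Let $J$ be the germ at $x$ of the set of $n$-jets, with variable $v$, defined by $P\cap R_n$. Since $x$ is generic, $J$ is a manifold submersive over $U$, and its tangent space is defined by the linearized equations. The jets of generic points of $P$ are dense in $J$. For $f\in P\cap R_n$ put
$$\sigma_f(\xi)=\sum_{|\alpha|=n}\frac{\partial f}{\partial v^{(\alpha)}}\,\xi^\alpha.$$
For $\xi\neq0$ the equations $\sigma_f(\xi)g=0$ define $\Gamma_x(\xi)$.

Let $L_x\subset\C^m\otimes{\rm Sym}^n\C^N$ be the span of all $g\otimes\xi^n$ with generic $\xi\in X_v$ and $g\in\Gamma_x(\xi)$. The $\sigma_f$ annihilate $L_x$, so for generic $\xi$
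$$\Gamma_x(\xi)=\{g:\ g\otimes\xi^n\in L_x\}.$$
These spaces are defined by linear algebra over $K_n$. Therefore $x\mapsto u=(v,L_x)$ extends to a holomorphic map of constant rank from $J$ to the product of $U$ and a Grassmannian. Let $\cU$ be its image, and let $Z$ be the bundle with fibres $\{g:g\otimes\xi^n\in L\}$. If $\Gamma_x=\ker A$ at generic points of $X_v$, then $\cU$ is an open subset of $U$.

Let $(\dot u,\dot\xi,\dot g)$ be tangent to $Z$ at $(u,\xi,g)$, with $\dot u=(\dot v,\dot L)$. Regard $\dot L$ as a linear map from $L$ to the quotient by $L$. Then
\begin{equation}\label{faith}
\dot L(g\otimes\xi^n)=\dot g\otimes\xi^n+n\,g\otimes\dot\xi\,\xi^{n-1}\pmod L.
\end{equation}

{\bf Proposition 5.2.} There is a unique vector $G_1\in T_u\cU$ over $g_1$ such that $(G_1,\beta_{12}\xi_1,w_{12})$ is tangent to $Z$ at $(u,\xi_2,g_2)$ for all generic $\xi_2$ and all $g_2\in\Gamma_x(\xi_2)$.

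{\bf Proof.} Uniqueness follows from (\ref{faith}), because the vectors $g_2\otimes\xi_2^n$ span $L$.

Take $y_1,y_2$ from Proposition 4.2(i). Let $\tau_\alpha$ be the coefficient of $\hbar^0$ in $\partial_t^\alpha y_1|_{s=0}$. Since $\cN$ annihilates $y_1$, the vector $\tau=(\tau_\alpha)_{|\alpha|\le n}$ is tangent to $J$ at $x$. Also $\tau_0=g_1$.

Apply Proposition 4.2 to $y_1$ and $y_{2,k}=y_2(ks,\hbar/k)$. For $f\in P\cap R_n$ the coefficient of $\epsilon_1\epsilon_2$ in $f(V)=0$ gives, at $s=0$,
$$\sum_\alpha\frac{\partial f}{\partial v^{(\alpha)}}\partial_t^\alpha V_{\{1,2\}}+\sum_{\alpha,\gamma}\frac{\partial^2f}{\partial v^{(\alpha)}\partial v^{(\gamma)}}\big(\partial_t^\alpha y_1,\partial_t^\gamma y_{2,k}\big)=0.$$
Take the coefficient of $\hbar^{-n}$. The first sum contributes $\sigma_f(\xi_1+k\xi_2)w(k)$. In the second sum, $\partial_t^\gamma y_{2,k}|_{s=0}$ is $(k/\hbar)^{|\gamma|}$ times a power series in $\hbar/k$ with constant term $\xi_2^\gamma g_2$. So the second sum contributes a polynomial in $k$ of degree at most $n$, whose coefficient of $k^n$ is $(\tau\sigma_f)(\xi_2)g_2$. Here $\tau$ differentiates the coefficients of $\sigma_f$. The identity holds for all $k\in\C^*$. By (\ref{laurent}) its coefficient of $k^n$ reads
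$$\sigma_f(\xi_2)w_{12}+\beta_{12}(\xi_1\cdot\partial_\xi\sigma_f)(\xi_2)g_2+(\tau\sigma_f)(\xi_2)g_2=0.$$
Thus $(\tau,\beta_{12}\xi_1,w_{12})$ annihilates the linear equations which define the bundle $\Gamma$ over $J\times_U\mathcal X$. Its projection is tangent to the base by Proposition 5.1, so it is tangent to the bundle. Let $G_1$ be the image of $\tau$ in $T_u\cU$. $\Box$

The formula for $\beta_{12}$, together with (\ref{two}), (\ref{laurent}) and (\ref{faith}), expresses $\beta_{12}$, $w_{12}$ and $G_1$ as meromorphic functions of the points of $Z$. Identities proved at generic points of $P$ hold on a dense set, and therefore identically. We have now defined a system (\ref{GT}).

{\bf Proposition 5.3.} This system is a Gibbons--Tsarev system on $X$.

{\bf Proof.} Let $D_i$ denote differentiation by virtue of (\ref{GT}). It acts on functions of $u$ and of $\xi_j,g_j$ with $j\ne i$. The operator $D_1D_2-D_2D_1$ is a derivation on functions of $(u,\xi_3,g_3)$. So it is a tangent vector $(\dot u,\dot\xi,\dot g)$ to $Z$, and we have to show that this vector vanishes.

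\emph{Step 1: the covectors.} We have $\dot v=w_{12}-w_{21}=0$, so $\dot\xi\in T_{\xi_3}$. On the other hand,
$$\dot\xi=(D_1\beta_{23}-\beta_{21}\beta_{13})\xi_2-(D_2\beta_{13}-\beta_{12}\beta_{23})\xi_1.$$
By Proposition 2.1(iii) both coefficients vanish. (This resembles the way in which commuting flows force the semi-Hamiltonian property \cite{PSS}.) Thus $\dot\xi=0$ and
$$D_1D_2\xi_3=\beta_{12}\beta_{23}\xi_1+\beta_{21}\beta_{13}\xi_2.$$
Since $A(v,\xi)g=0$ on $Z$, we also get $A(\xi_3)\dot g=0$. Note that $\dot g=D_1w_{23}-D_2w_{13}$.

\emph{Step 2: an approximate three-wave solution.} Let $r_1,r_2,r_3$ be variables with $r_i^2=0$. Put
$$v(r)=v+\sum_ig_ir_i+\sum_{i<j}w_{ij}r_ir_j+(D_1w_{23})r_1r_2r_3,$$
$$\xi_3(r)=\xi_3+\beta_{13}\xi_1r_1+\beta_{23}\xi_2r_2+(\beta_{12}\beta_{23}\xi_1+\beta_{21}\beta_{13}\xi_2)r_1r_2,$$
and define $\xi_1(r),\xi_2(r)$ by permuting the indices. The map
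$$\varphi\mapsto\varphi+r_1D_1\varphi+r_2D_2\varphi+r_1r_2D_1D_2\varphi$$
is a ring homomorphism on functions of $(u,\xi_3,g_3)$. Apply it to the identity $A(v,\xi_3)g_3=0$. Do the same at the second point, using $D_1D_3$, and at the first point, using $D_2D_3$. We obtain
\begin{equation}\label{resid}
r_i\,A(v(r),\xi_i(r))\,\partial_iv(r)=
\begin{cases}r_1r_2r_3\,A(\xi_1)\dot g,&i=1,\\0,&i=2,3.\end{cases}
\end{equation}

For generic $k_1,k_2,k_3\in\C$ put $e_i=\epsilon_i\exp(k_i\xi_i\cdot t)$ and $r_i(t)=e_i\exp(k_i\theta_i)$, where
$$\theta_3=\frac{\beta_{13}}{k_1}e_1+\frac{\beta_{23}}{k_2}e_2+\Big(\frac{\beta_{12}\beta_{23}}{k_1}+\frac{\beta_{21}\beta_{13}}{k_2}\Big)e_1e_2$$
and $\theta_1,\theta_2$ are obtained by permutation. Modulo $\epsilon_3$ we have
$$r_1=e_1+\frac{k_1}{k_2}\beta_{21}e_1e_2,\qquad r_2=e_2+\frac{k_2}{k_1}\beta_{12}e_1e_2,$$
and substitution gives $\xi_3(r)=\xi_3+\partial_t\theta_3$. Hence $\partial_tr_i=k_ir_i\xi_i(r)$ for each $i$. By (\ref{resid}), the left-hand side of (\ref{sys}) at $v(r(t))$ equals $k_1e_1e_2e_3A(\xi_1)\dot g$.

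\emph{Step 3: comparison with the exact solution.} By Propositions 2.1 and 4.2 there is an exact solution (\ref{waves}) with covectors $k_i\xi_i$ and amplitudes $g_i$. Both it and $v(r(t))$ are polynomials in $e_1,e_2,e_3$ with constant coefficients. Their linear terms agree, and so do their quadratic terms, by uniqueness in (\ref{two}). So $v(r(t))$ exceeds the exact solution by $y(k)e_1e_2e_3$, where
\begin{equation}\label{three}
A(k_1\xi_1+k_2\xi_2+k_3\xi_3)\,y(k)=k_1A(\xi_1)\dot g.
\end{equation}
By Proposition 2.1(ii), the matrix on the left is injective outside finitely many lines in $\C^3$. By continuity (\ref{three}) is solvable everywhere outside these lines. Its solution $y(k)$ is holomorphic and homogeneous of degree zero. It extends to $\C^3$ by Hartogs' theorem, and is therefore constant.

Comparing the coefficients of $k_2$ and $k_3$, we get $A(\xi_2+\xi_3)y=0$, so $y=0$. Then $A(\xi_1)\dot g=0$. Together with Step 1 this gives $A(\xi_1+\xi_3)\dot g=0$, so $\dot g=0$. Finally, $\dot u$ does not depend on $(\xi_3,g_3)$, and (\ref{faith}) shows that $\dot L=0$. $\Box$

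\section{Integrability of hierarchies}

{\bf Theorem 6.1.} Suppose that the characteristic variety of (\ref{sys}) has dimension $d\geq1$ and that its $d$-dimensional components are admissible. The following conditions are equivalent.

(a) $\delta_n$ is not $O(n^d)$.

(b) Some component carries a Gibbons--Tsarev system.

(c) There are a component $X$ and a very general $v$ such that, for every $M$, the tuples $(\xi_1(0),\dots,\xi_M(0))\in X_v^M$ which come from reductions with $v(0)=v$ are Zariski dense in $X_v^M$.

\noindent For $d=1$ they are also equivalent to:

(d) For every $M$ there is an $M$-component reduction with very general $v(0)$.

\noindent If (\ref{sys}) is compatible, then these conditions hold. In that case every component carries, near every very general point, a Gibbons--Tsarev system with $Z=\ker A$ and no additional fields.

{\bf Proof.} Propositions 3.2 and 5.3 show that (a) implies (b), and they also give the last assertion. By Remark 5.1, (b) implies (c).

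Assume (c). Given $n$, take $M$ large and a reduction with sufficiently general covectors. For $k\le n$ the dimension of the span of their $k$-th powers is then the value at $k$ of the Hilbert function of $X_v$. Proposition 2.2 gives $\delta_n\geq cn^{d+1}$ with $c>0$, which implies (a).

Clearly (c) implies (d). The $k$-th powers of $k+1$ pairwise non-proportional covectors are independent. So (d) and Proposition 2.2 give $\delta_n\geq n(n+3)/2$, which implies (a) when $d=1$. $\Box$

{\bf Remark 6.1.} The bound on the codimension in (H1) is optimal. A generic two-component system $v_{t_3}=B(v)v_{t_1}+C(v)v_{t_2}$ is compatible, and its characteristic variety is a smooth conic satisfying (H2). But only a finite-dimensional family of such systems is integrable, up to changes of variables \cite{FK2}. So for curves the theorem begins exactly with four times.

{\bf Example 6.1.} Ferapontov and Kruglikov \cite[Theorem 2]{FKr} describe involutive $GL(2)$ structures in dimension $N$ by a second order system for two functions. It takes the form (\ref{sys}) when the first derivatives are used as fields. They prove that it is in involution and that its characteristic variety is the tangential surface of a rational normal curve in $\PP^{N-1}$. The degree $2N-4$ of this surface equals the number of arbitrary functions of three variables, so the multiplicity is one. By Theorem 6.1 this system is integrable by hydrodynamic reductions for every $N\geq5$.

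We now turn to Whitham type hierarchies. Such a hierarchy is given by a vector of potentials $h(z,v)\in\C^N$. It is the system of compatibility conditions of $\partial\psi/\partial t_i=h_i(z,v)$, that is,
$$\sum_lh'(z)\wedge h_{v_l}(z)\wedge\partial_tv_l=0\quad\hbox{for all }z,$$
where $h'=\partial h/\partial z$. Near a generic $v$ this is a finite system (\ref{sys}). A vector $g$ is an amplitude at $\xi$ if and only if $\xi\wedge h'(z)\wedge g(h(z))=0$ for all $z$.

Consider vector fields $g(p)$ on $U$ and functions $f(p,z)$, $\lambda(p,z)$, both of the form $\frac1{p-z}+O(1)$, such that
\begin{equation}\label{pot}
g(p)(h(z))=\lambda(p,z)h'(p)-f(p,z)h'(z).
\end{equation}
Give $h'(p)$ and $\lambda(p,z)$ weight 1 in $p$, and give $g(p)$ and $f(p,z)$ weight 2. On objects of weight $\nu$ in $p_2$ put
$$\nabla_1=g(p_1)+f(p_1,p_2)\partial_{p_2}+f(p_1,z)\partial_z+\nu f(p_1,p_2)_{p_2},$$
acting componentwise, and define $\nabla_2$ symmetrically. The triple $(g,f,\lambda)$ is an enhanced GT structure \cite[Definitions 3.1 and 3.2]{O1} if the following three expressions vanish:
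$$Y=\nabla_1g(p_2)-\nabla_2g(p_1),\qquad b=\nabla_1f(p_2,z)-\nabla_2f(p_1,z),$$
$$a_{12}=\nabla_1\lambda(p_2,z)-\lambda(p_1,z)\lambda(p_2,p_1)_{p_1}.$$

{\bf Proposition 6.1.} Let $N\geq4$, and let $h_1',\dots,h_N'$ be linearly independent functions of $z$. Suppose that (\ref{pot}) holds and that $\Xi_v$ is an irreducible curve with one-dimensional generic kernels. Then $\Xi$ is admissible, and $(g,f,\lambda)$ is an enhanced GT structure if and only if the conditions of Theorem 6.1 hold.

{\bf Proof.} By (\ref{pot}), $g(p)$ is a nonzero amplitude at $h'(p)$. So $\Xi_v$ spans $\PP^{N-1}$, which gives (H1). Suppose that $A(\eta)g(p)=A(h'(p))\tilde g$. Then
$$h'(p)\wedge h'(z)\wedge\big(\tilde g(h(z))+\lambda(p,z)\eta\big)=0.$$
Letting $z\to p$, we get $h'(p)\wedge h''(p)\wedge\eta=0$. So $\eta$ is tangent to the cone, and (H2) follows.

An enhanced GT structure defines a compatible Gibbons--Tsarev system \cite[Proposition 5.1]{O1}. By (\ref{pot}) its solutions are reductions with $\xi_i=h'(p_i)$, so (d) holds.

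Conversely, assume (a). Put $\xi_i=h'(p_i)$ and $g_i=g(p_i)$. Differentiating (\ref{pot}) in $z$ gives $\nabla_1\xi_2=\lambda(p_1,p_2)_{p_2}\xi_1$. The vector $(g_1,\nabla_1\xi_2,\nabla_1g_2)$ is tangent to $Z=\ker A$. Comparing it with Propositions 5.1 and 5.2, we get $\beta_{12}=\lambda(p_1,p_2)_{p_2}$ and $\nabla_1g_2-w_{12}\in\C g_2$. Since $w_{12}=w_{21}$, it follows that $Y=c_1g_1+c_2g_2$, where $c_1,c_2$ do not depend on $z$.

Apply $\nabla_1$ to the identity $\nabla_2h(z)=\lambda(p_2,z)\xi_2$ and antisymmetrize. The result is
$$Y(h(z))+b\,h'(z)=a_{12}\xi_2-a_{21}\xi_1.$$
The vectors $\xi_1,\xi_2,h'(z)$ are independent for generic $z$, so (\ref{pot}) gives $a_{12}=c_2\lambda(p_2,z)$. But $a_{12}$ is regular at $z=p_2$, because its singular terms combine into
$$\frac{f(p_1,z)-f(p_1,p_2)-(z-p_2)f(p_1,p_2)_{p_2}}{(z-p_2)^2}.$$
Hence $c_2=0$, and in the same way $c_1=0$. Therefore $Y$, $a_{12}$ and $b$ vanish. $\Box$

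\section{The universal Whitham hierarchy}

Let $\Sigma$ be a compact Riemann surface of any genus, with a canonical basis of cycles and distinct points $z_0,z_1,\dots,z_a$. At each $z_j$, $j\geq1$, fix a $k_j$-jet of a local coordinate $x_j$, where $k_j\geq0$. Put $\Delta=\sum_{j\geq1}(k_j+1)z_j$. We assume that $\deg\Delta\geq5$, which holds for all sufficiently large truncations of the hierarchy. The fields $v$ are local coordinates on the moduli space of these data. Its tangent space is $H^1(\Sigma,\Theta)$, where $\Theta=T_\Sigma(-\Delta-z_0)$.

Choose the following basis of $H^0(K_\Sigma+\Delta)$: the normalized holomorphic differentials, the differentials of the third kind with residues $1,-1$ at $z_j,z_1$, and the differentials with principal parts $d(x_j^{-k})$, $1\le k\leq k_j$. Those with poles are taken with zero $a$-periods. The potentials $h_1,\dots,h_N$ are their integrals from $z_0$ to $z$, and $N\geq4$. We also put
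$$\lambda(p,z)=\partial_p\ln\frac{E(p,z)}{E(p,z_0)},$$
where $E$ is the prime form. As a function of $z$, this is the unique abelian integral which has the single pole $\frac1{p-z}$, has zero $a$-periods and vanishes at $z_0$.

We now recover the theorem of Odesskii \cite[Propositions 7.1 and 7.2]{O1}, with the normalization at one point $z_0$. No commutation relation has to be computed and no points have to be collided.

{\bf Proposition 7.1.} The universal Whitham hierarchy satisfies the hypotheses of Proposition 6.1 and condition (d). Hence it is integrable by hydrodynamic reductions, and $\lambda$ belongs to an enhanced GT structure.

{\bf Proof.} Let $g$ be an amplitude at $\xi\neq0$. Trivialize the family of curves over the charts of a covering, respecting the marked points and the jets. In each chart $g(h)$ is holomorphic, also at the punctures. It is defined up to the derivative $\pi$ of a vector of periods. Since $\xi\wedge h'(z)\wedge\pi=0$ for all $z$, the vector $\pi$ is proportional to $\xi$.

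For $e\in\C^N$ with $e\cdot\xi=0$ put $h_e=e\cdot h$. In each chart $g(h_e)/h_e'$ is then a single-valued meromorphic vector field which does not depend on $e$. The differences of these fields represent $\pm g$ in $H^1(\Theta)$. The bundle $K_\Sigma+\Delta$ is very ample. If $\xi$ is not on the image of $\Sigma$, the sections $dh_e$ have no common zero. Our local fields are then sections of $\Theta$, and $g=0$. If $\xi$ is the image of $p$, the sections have just one simple common zero, at $p$. Then $g$ lies in the kernel of $H^1(\Theta)\to H^1(\Theta(p))$, which has dimension at most one.

For the reductions we use the Hurwitz space construction underlying Krichever's algebraic orbits \cite{Kr}. Take distinct unmarked points $p_1,\dots,p_M$. Choose a meromorphic function $\phi$ on $\Sigma$ which has simple critical points at the $p_i$ and is a local coordinate at the marked points. Move the critical values $r_i=\phi(p_i)$, keeping the other branch points, the marked points and the jets fixed in the coordinate $\phi$. Near $p_i$ use the coordinate $\zeta=\sqrt{\phi-r_i}$.

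At fixed $\phi$, the derivative $\partial_ih$ is an abelian integral whose only singular part is $-h'(p_i)/(2\zeta)$. It has zero $a$-periods and vanishes at $z_0$. Therefore
$$\partial_ih(z)=\tfrac12\lambda(p_i,z)h'(p_i),\qquad\partial_ih'(p_j)=\tfrac12\lambda(p_i,p_j)_{p_j}h'(p_i)\quad(i\neq j).$$
In a regular local coordinate the first identity becomes (\ref{pot}) with $g(p_i)=2\partial_iv$. The term with $f$ comes from the change of coordinate, and it cancels the pole of $\lambda$. Since $p_i$ is arbitrary, $\Xi_v$ is the whole image of $\Sigma$, and its generic kernels are one-dimensional. The two identities together give (\ref{red}) with $\xi_i=h'(p_i)$. So reductions with any number of components pass through every point, and (d) holds. $\Box$

\end{document}
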